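\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\Rc}{\mathbf{Rc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Rigidity of the first Betti number]{Rigidity of the first Betti number via harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Betti number, collapsing, torus bundle, harmonic function, Liouville theorem.}

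\begin{document}

\begin{abstract}
Huang and Wang proved that when a closed manifold $M$ with Ricci curvature bounded below is Gromov--Hausdorff close to a manifold $N$ of bounded geometry, $b_1(M)-b_1(N)$ is at most $\dim M-\dim N$, and equality makes $M$ a torus bundle over $N$. We give a short proof, which shows directly that in the equality case $M$ covers the product of $N$ with a torus. The torus component of the covering map comes from harmonic one-forms, and the other component from one linear elliptic equation. Beyond classical tools and the basic Cheeger--Colding theory, two estimates are needed, both proved here: a Laplacian bound obtained from the maximum principle, and a decay estimate at critical points obtained from Liouville's theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a closed manifold with non-negative Ricci curvature, harmonic one-forms are parallel \cite{Bochner}. The first Betti number is therefore at most the dimension, and when the two agree, integrating these forms identifies the manifold with a torus. Gromov \cite{GLP} extended the inequality to almost non-negative Ricci curvature and conjectured that the rigidity extends as well. This was confirmed by Colding \cite{Colding} and Cheeger--Colding \cite{CC97}.

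S.~Huang and B.~Wang \cite{HW} found a version of this theorem in which the manifold collapses to a smooth base instead of a point. The aim of this paper is to prove their result by an argument close to Bochner's: we write down a map using harmonic one-forms, and check that it has no critical point.

All manifolds are connected. As in \cite{HW}, $\mathcal{M}_{Rc}(m)$ is the class of complete $m$-manifolds with $\Rc\ge -(m-1)$, and $\mathcal{M}_{Rm}(k,D,v)$ is the class of closed $k$-manifolds with $|\sec|\le 1$, diameter at most $D$ and volume at least $v$.

\begin{theorem}[Rigidity of the first Betti number]\label{thm:main}
For $m\in\mathbb{N}$, $D\ge1$ and $v>0$ there is $\delta(m,D,v)\in(0,1)$ with the following property. Let $(M,g)\in\mathcal{M}_{Rc}(m)$ and $(N,h)\in\mathcal{M}_{Rm}(k,D,v)$, where $k\le m$, satisfy $d_{GH}(M,N)<\delta$. Then
\begin{enumerate}
\item $b_1(M)-b_1(N)\le m-k$;
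\item in the case of equality, $M$ is diffeomorphic to a $\T^{m-k}$-bundle over $N$. More precisely, there is a smooth finite covering $(F,\alpha):M\to N\times\T^{m-k}$ such that $F:M\to N$ is a smooth fiber bundle with fiber $\T^{m-k}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Apart from its last sentence, this is \cite[Theorem 1.1]{HW}. The case $k=0$ is the Colding--Gromov theorem, which is reproved and not assumed. Our argument is by compactness and gives no explicit value of $\delta$.
\end{remark}

The covering map also yields the following refinement, which Peng, B.~Wang and Z.~Wang \cite{PWW} obtained from a topological study of affine torus bundles.

\begin{corollary}\label{cor:principal}
In the equality case, $F:M\to N$ is a principal $\T^{m-k}$-bundle.
\end{corollary}

The earlier proofs of Claim (2) first construct a fibration with infranil fibers, and then use the Betti numbers to recognize tori. In \cite{HW}, an extension of the estimates of Colding and Naber \cite{CN} is combined with the results of Kapovitch--Wilking \cite{KW} and Naber--Zhang \cite{NZ} on local fundamental groups, to show that the universal cover does not collapse. The metric is then smoothed by the Ricci flow, using pseudo-locality, and the fibration comes from \cite{CFG,HKRX}. Rong \cite[Theorem 0.10]{Rong} removed the Ricci flow by proving a nilpotent fibration theorem under a lower Ricci bound. That theorem builds on \cite{KW}, on H.~Huang's fibration theorem \cite{Huang}, and on the canonical Reifenberg theorem of Cheeger, Jiang and Naber \cite{CJN}; see \cite{JWang} for a recent extension. Claim (1) was generalized to singular limits by Zamora \cite{Zamora}, using \cite{KW} and approximate groups. H.~Huang, X.-T.~Huang, J.~Wang and Zhu \cite{HHWZ} reproved it by studying the limit of the deck groups of the maximal abelian covers.

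None of the results in the last paragraph is used below. We do take from \cite{HHWZ} the plan of decomposing the limit of the abelian deck groups, and the use of the Albanese map under Ricci bounds goes back at least to Yamaguchi \cite{Yamaguchi}. Our first tool produces the map to the base. It replaces the gluing of local splitting maps by centers of mass in \cite{Huang,HHWZ}.

\begin{theorem}\label{thm:lift}
Let $(M,g)\in\mathcal{M}_{Rc}(m)$, and let $(N,h)$ be closed, with $|\sec|\le1$, diameter at most $D$ and injectivity radius at least $\iota>0$. Let $f:M\to N$ be an $\eps$-Gromov--Hausdorff approximation, $0<\eps<1$. For every $\phi\in C^\infty(N)$ with $|\nabla\phi|\le1$ and $|\Hess\phi|\le1$ there is $\phi'\in C^\infty(M)$ such that
\[
|\phi'-\phi\circ f|\le C\eps\quad\text{and}\quad|\Delta\phi'|\le C,\qquad C=C(m,D,\iota).
\]
\end{theorem}

The second tool makes a critical point visible in the Gromov--Hausdorff limit. We write $s^{-1}X$ for the space $X$ with its distances divided by $s$.

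\begin{theorem}\label{thm:decay}
Let $X_i\in\mathcal{M}_{Rc}(m)$ and $q_i\in X_i$ satisfy
\begin{equation}\label{eq:flat}
(s_i^{-1}X_i,q_i)\to(\R^m,0)\quad\text{for every sequence of positive numbers } s_i\to0 .
\end{equation}
Let $w_i\in C^\infty(X_i)$ satisfy $w_i(q_i)=0$, $dw_i(q_i)=0$, and $|w_i|+|\Delta w_i|\le A$ on $\bar B(q_i,1)$. Then there is a constant $C$, independent of $i$, such that
\[
|w_i|\le C\,d(q_i,\cdot)^{3/2}\quad\text{on }\bar B(q_i,1).
\]
\end{theorem}

This plays the role of the transformation theorems of \cite{CJN,HP,HH}, which are also proved by blow-up. It concerns a single function, so there are no splitting maps or transformation matrices to follow through the scales. The proof is an instance of Simon's scaling method for Schauder estimates \cite{Simon}.

The quoted results and an outline are in \S2. We construct the harmonic functions in \S3 and prove Theorem~\ref{thm:lift} in \S4. Claim (1) is proved in \S5, and Theorem~\ref{thm:decay} and Claim (2) in \S6. The last section contains the proof of Corollary~\ref{cor:principal}.

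\section{Background and preliminary discussion}

We assume $m\ge2$, the other cases being trivial. An $\eps$-Gromov--Hausdorff approximation is a map, not necessarily continuous, which changes distances by at most $\eps$ and has $\eps$-dense image. For maps $w_i$ defined on spaces $X_i\to X$, the notation $w_i\to w$ means that $w_i(y_i)\to w(y)$ whenever $y_i\to y$. We write $|B|$ for volume, $\omega_m$ for the volume of the unit ball in $\R^m$, and $V_\kappa(t)$ for the volume of a $t$-ball in the $m$-dimensional model space of curvature $-\kappa^2$.

\subsection{The results we quote}
Besides textbook comparison geometry, Gromov's precompactness theorem and Hodge theory, we use the following.

\begin{itemize}
\item[(A)] \cite{Cheeger,Peters,GW} The injectivity radii in $\mathcal{M}_{Rm}(k,D,v)$ have a lower bound $\iota>0$. Every sequence in this class has a subsequence isometric to $(N,h_i)$, where $N$ is a fixed smooth manifold and $h_i$ converges in $C^1$ to a $C^1$ metric $h$.

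\item[(B)] \cite{CY} A positive harmonic function $w$ on a ball $B(p,2R)$ of a manifold in $\mathcal{M}_{Rc}(m)$ satisfies $|\nabla\log w|\le C(m,R)$ on $\bar B(p,R)$.

\item[(C)] \cite[\S3]{FY} Let $(X_i,x_i)\to(X,x)$ be proper length spaces with closed isometry groups $G_i$. Along a subsequence, $(X_i,x_i,G_i)\to(X,x,G)$ for a closed isometry group $G$ of $X$. That is, each element of $G$ is a limit of elements of $G_i$, and each sequence $\gamma_i\in G_i$ with $d(\gamma_ix_i,x_i)$ bounded subconverges to an element of $G$. Moreover $X_i/G_i\to X/G$ in the pointed sense.

\item[(D)] \cite[Theorem 9.8]{HR} A compactly generated, locally compact abelian group is isomorphic, as a topological group, to $\R^n\times K\times\Z^l$ with $K$ compact.
\end{itemize}

The remaining facts are from \cite{Colding,CC96,CC97}. Let $(X,x)$ be the limit of complete $m$-manifolds $(X_i,x_i)$ with $\Rc\ge-(m-1)\kappa_i^2$, where $0\le\kappa_i\le1$.

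\begin{itemize}
\item[(E1)] The Hausdorff dimension of $X$ is at most $m$. If $\Haus^m(X)>0$, then the sequence is \emph{non-collapsed}: $\liminf|B(x_i,1)|>0$.

\item[(E2)] For a non-collapsed sequence, the volume measures converge weakly to $\Haus^m$, and $|B(y_i,\rho)|\to\Haus^m(B(y,\rho))$ whenever $y_i\to y$.

\item[(E3)] For a non-collapsed sequence, each tangent cone of $X$ is a metric cone with vertex at its base point, and at some point of $X$ the tangent cone is $\R^m$.

\item[(E4)] If $\kappa_i\to0$, then $X$ is isometric to a product $\R^{m'}\times Z$, where $Z$ contains no line.

\item[(E5)] If $\kappa_i\to0$ and $|B(x_i,\rho)|\to\omega_m\rho^m$ for every $\rho>0$, then $X$ is isometric to $\R^m$.
\end{itemize}

By a diagonal argument and the Bishop--Gromov inequality, a tangent cone of a non-collapsed limit is itself a non-collapsed limit with $\kappa_i\to0$, and (E2) applies to the convergence towards it.

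\subsection{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:setup}
Suppose that the theorem fails for some $m$, $D$ and $v$. Then there are counterexamples $(M_i,N_i)$ with $d_{GH}(M_i,N_i)\to0$. We pass to subsequences freely. By (A) we may assume that $k$ is fixed, that $N_i=(N,h_i)$ with $h_i\to h$ in $C^1$, and that there are $\eps_i$-Gromov--Hausdorff approximations
\[
f_i:M_i\to(N,h_i),\qquad 0<\eps_i<1,\quad\eps_i\to0 .
\]
The $M_i$ are closed, of diameter at most $R:=D+1$. We may also assume that the same claim fails for all $i$. Put $r:=m-k+1$ if it is Claim (1), and $r:=m-k$ if it is Claim (2). In both cases
\begin{equation}\label{eq:b}
b_1(M_i)\ \ge\ b:=b_1(N)+r .
\end{equation}
This setting is kept through \S6. When speaking of the sequence, we let $C$ denote constants independent of $i$.

We shall construct equivariant harmonic maps $u_i$ from the maximal free abelian covers of $M_i$ to $\R^r$. Their limit gives a Lipschitz surjection from the limit $Y$ of these covers onto $N\times\R^r$. Counting dimensions proves Claim (1), and shows that the covers do not collapse when $r=m-k$. In that case we pair $u_i$ with a map $F_i:M_i\to N$ provided by Theorem~\ref{thm:lift}. If the pair had critical points, Theorem~\ref{thm:decay} would give a non-trivial linear combination of the limit coordinates vanishing to order $3/2$ at a point of $Y$. We rule this out first along the fiber and then along the base.

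\section{Harmonic functions on the abelian cover}

For a closed manifold $M$, let $\hM\to M$ be the Riemannian covering whose deck group is $\Gamma:=H_1(M;\Z)/\mathrm{Torsion}$. We normalize harmonic one-forms by their periods on loops of bounded length.

\begin{lemma}\label{lem:harmonic}
Let $M\in\mathcal{M}_{Rc}(m)$ satisfy $\diam M\le R$ and $b_1(M)\ge b$, and let $p\in\hM$. There are a homomorphism $\chi:\Gamma\to\Q^b$ and a harmonic map $u:\hM\to\R^b$ such that
\begin{enumerate}
\item $u(p)=0$, and $u\circ\gamma=u+\chi(\gamma)$ for all $\gamma\in\Gamma$;
\item each standard basis vector $e_j$ equals $\chi(\gamma_j)$ for some $\gamma_j$ with $d(\gamma_jp,p)\le3R$;
\item each component of $u$ has gradient at most $C(m,R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The finite set $S:=\{\gamma:d(\gamma p,p)\le3R\}$ generates $\Gamma\cong\Z^{b_1(M)}$. As in the construction of an Auerbach basis, choose $\gamma_1,\dots,\gamma_{b_1(M)}\in S$ whose determinant has the largest absolute value. They form a basis of $\Gamma\otimes\Q$. Let $\chi=(\chi^1,\dots,\chi^b)$ consist of the first $b$ coordinates in this basis. Then (2) holds, and Cramer's rule gives $|\chi^j|\le1$ on $S$.

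Represent $\chi^j\in\mathrm{Hom}(\Gamma,\R)=H^1(M;\R)$ by a harmonic one-form. Its lift to $\hM$ is exact, and we let $u^j$ be the primitive vanishing at $p$. Then $u^j$ is harmonic and (1) holds.

Let $\mu$ be the maximum of $u^j$ on $\bar B(p,R)$. Every point of $B(p,2R)$ has the form $\gamma x$ with $x\in\bar B(p,R)$, and then $\gamma\in S$. Hence $w:=\mu+2-u^j\ge1$ on $B(p,2R)$, while $w=2$ somewhere in $\bar B(p,R)$. By (B), first $w$ and then $|\nabla w|$ are bounded by $C(m,R)$ on $\bar B(p,R)$. This ball projects onto $M$ and $|\nabla u^j|$ is $\Gamma$-invariant, so (3) follows.
\end{proof}

By (\ref{eq:b}) the lemma applies to the covers $\pi_i:\hM_i\to M_i$, with arbitrary base points $p_i$. It gives $\chi_i$ and $u_i$. By (C) and the Arzel\`a--Ascoli theorem we may assume that
\[
(\hM_i,p_i,\Gamma_i)\to(Y,p,G),\qquad f_i\circ\pi_i\to\pi,\qquad u_i\to u .
\]
Here $G$ is abelian, $\pi:Y\to N$ identifies $Y/G$ isometrically with $(N,h)$, and $u:Y\to\R^b$ is Lipschitz. If $\gamma_i\to\gamma\in G$, then $\chi_i(\gamma_i)=u_i(\gamma_ip_i)\to u(\gamma p)$. Thus $\chi(\gamma):=u(\gamma p)$ defines a continuous homomorphism $\chi:G\to\R^b$, and
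\begin{equation}\label{eq:equiv}
u\circ\gamma=u+\chi(\gamma)\quad\text{for all }\gamma\in G .
\end{equation}
By Lemma~\ref{lem:harmonic}(2), $\chi(G)$ contains $e_1,\dots,e_b$.

\section{Approximations with bounded Laplacian}

The idea is to touch $\phi$ from above by squared distance functions. These can be copied to $M$, where the Laplacian comparison theorem controls them. The first step below is a standard fact from optimal transport; compare \cite[Theorem 13.5]{Villani}.

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Put $\rho:=\min\{1,\iota\}$ and $\lambda:=3/\rho$. We claim that for each $y\in N$ there is $z\in N$ with
\begin{equation}\label{eq:touch}
\phi\ \le\ \phi(y)-\lambda d(z,y)^2+\lambda d(z,\cdot)^2\quad\text{on }N .
\end{equation}
Take $z:=\exp_y(-\nabla\phi(y)/(2\lambda))$. Then $d(z,y)\le1/(2\lambda)$, and $y$ is a critical point of $Q:=\lambda d(z,\cdot)^2-\phi$. By Hessian comparison, $\Hess d(z,\cdot)^2\ge h$ on $B(z,\rho)$, so $Q$ is convex there. Let $y'$ be a minimum point of $Q$ on $N$. From $Q(y')\le Q(z)$ and $|\nabla\phi|\le1$ we get $d(z,y')\le1/\lambda$. A minimal geodesic from $y$ to $y'$ therefore stays in $\bar B(z,2/\lambda)\subset B(z,\rho)$. Hence $Q(y)\le Q(y')$, which is (\ref{eq:touch}).

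Using a partition of unity subordinate to $\eps$-balls, choose $\psi\in C^\infty(M)$ with $|\psi-\phi\circ f|\le C\eps$. Let $\phi'$ be the smooth solution, on the closed manifold $M$, of
\begin{equation}\label{eq:resolvent}
\phi'-\eps\Delta\phi'=\psi .
\end{equation}
It suffices to prove $|\phi'-\psi|\le C\eps$, since (\ref{eq:resolvent}) then gives $|\Delta\phi'|\le C$.

Fix $x\in M$ and put $y:=f(x)$. Take $z$ as in (\ref{eq:touch}), choose $q\in M$ with $d(f(q),z)\le\eps$, and set
\[
\beta:=\phi(y)-\lambda d(z,y)^2+\lambda d(q,\cdot)^2\quad\text{on }M .
\]
Since $|d(q,\cdot)-d(z,f(\cdot))|\le2\eps$ and the diameters are bounded, (\ref{eq:touch}) gives
\[
\psi\le\beta+C\eps\quad\text{on }M,\qquad\beta(x)\le\psi(x)+C\eps .
\]
By Laplacian comparison, $\Delta\beta\le C$ in the barrier sense. So at a maximum point $x'$ of $\phi'-\beta$ we have $\Delta\phi'(x')\le C$, and
\[
\phi'(x')=\psi(x')+\eps\Delta\phi'(x')\le\beta(x')+C\eps .
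\]
Thus $\phi'\le\beta+C\eps$ everywhere, and in particular $\phi'(x)\le\psi(x)+C\eps$. The same argument for $-\phi$, $-\psi$ and $-\phi'$ gives the lower bound.
\end{proof}

Now fix a smooth embedding $N\subset\R^L$, and let $\Pi$ be the nearest point projection from a tubular neighborhood onto $N$. Since $h_i\to h$ in $C^1$, the coordinate functions of $\R^L$ have uniformly bounded gradients and Hessians on $(N,h_i)$. Theorem~\ref{thm:lift}, applied to fixed multiples of them, gives smooth maps $\Phi_i:M_i\to\R^L$ with
\begin{equation}\label{eq:Phi}
|\Phi_i-f_i|\le C\eps_i,\qquad|\Delta\Phi_i|\le C .
\end{equation}
For large $i$ we define $F_i:=\Pi\circ\Phi_i:M_i\to N$. It is a smooth $C\eps_i$-Gromov--Hausdorff approximation.

\section{The first Betti numbers and the dimension of the limit}\label{sec:ineq}

As a closed group of isometries of a proper space, $G$ is locally compact and acts properly. It is generated by the compact set $\{\gamma:d(\gamma p,p)\le3R\}$. By (D), we can write
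\[
G=\R^n\times K\times\Z^l,\qquad K\text{ compact}.
\]

\begin{lemma}\label{lem:rank}
The linear subspace $\chi(\R^n)\subset\R^b$ has dimension at least $r$.
\end{lemma}

\begin{proof}
The open subgroup $G':=\R^n\times K$ contains every compact subgroup of $G$, hence every stabilizer. As $G\setminus G'$ is closed and the action is proper, $\inf_{\gamma\notin G'}d(\gamma y,y)>0$ for each $y\in Y$. So $Y/G'\to Y/G=N$ is a path connected normal covering with deck group $\Z^l$. It follows that $\pi_1(N)$ surjects onto $\Z^l$, and $l\le b_1(N)$.

The image $\chi(G)$ spans $\R^b$, and $\chi(K)=0$ by compactness. Therefore $\dim\chi(\R^n)\ge b-l\ge r$.
\end{proof}

By the lemma, $\chi(\R^n)$ projects onto some $r$-dimensional coordinate subspace. We discard the other $b-r$ components of $u_i$, $\chi_i$, $u$ and $\chi$, keeping the notation. These maps now take values in $\R^r$, and
\begin{equation}\label{eq:onto}
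\chi(\R^n)=\R^r .
\end{equation}

\begin{proposition}\label{prop:dim}
We have $r=m-k$, and the sequence $(\hM_i,p_i)$ is non-collapsed.
\end{proposition}

\begin{proof}
By (\ref{eq:equiv}) and (\ref{eq:onto}), $u$ maps each $G$-orbit onto $\R^r$. Hence the Lipschitz map
\[
(\pi,u):Y\to N\times\R^r
\]
is surjective, and $\Haus^{k+r}(Y)>0$. By (E1), $k+r\le m$. This leaves only the case $r=m-k$. Then $\Haus^m(Y)>0$, and (E1) gives the second assertion.
\end{proof}

In particular the case $r=m-k+1$ of \S\ref{sec:setup} does not occur, which proves Claim (1).

\section{Critical points and the rigidity case}

\subsection{Decay at a critical point}
We need the well-known stability of harmonic functions under convergence. When the limit is $\R^m$, it follows quickly from (E2).

\begin{lemma}\label{lem:stability}
Let $(X_i,x_i)\to(\R^m,0)$ be complete $m$-manifolds with $\Rc\ge-(m-1)\kappa_i^2$ and $\kappa_i\to0$. Let $w_i\in C^\infty(X_i)$ be such that, for each $\rho>0$,
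\[
\limsup_{i\to\infty}\sup_{B(x_i,\rho)}|w_i|<\infty,\qquad\lim_{i\to\infty}\sup_{B(x_i,\rho)}|\Delta w_i|=0 .
\]
Then a subsequence of $w_i$ converges to a harmonic function on $\R^m$.
\end{lemma}

\begin{proof}
Let $\zeta\ge0$ be smooth on $B(y,\rho)\subset X_i$, with $\Delta\zeta\le\eta$ for some $\eta\ge0$. Write $V:=V_{\kappa_i}$. Comparison of the volume elements in polar coordinates gives, in the sense of distributions on $(0,\rho)$,
\[
\frac{d}{dt}\left(\frac1{V'(t)}\int_{\partial B(y,t)}\zeta\right)\le\frac1{V'(t)}\int_{B(y,t)}\Delta\zeta\le\eta\frac{V(t)}{V'(t)}\le\eta t .
\]
Integrating twice, we obtain the mean value inequality
\[
\frac1{V(\rho)}\int_{B(y,\rho)}\zeta\le\zeta(y)+\eta\rho^2 .
\]
Now fix $\rho$ and let $y_i\to y\in\R^m$. Apply this to $\zeta=A\pm w_i$, where $A$ bounds $|w_i|$ on $B(y_i,\rho)$ for large $i$. Since $|B(y_i,\rho)|/V_{\kappa_i}(\rho)\to1$ by (E2), we find
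\[
w_i(y_i)-\frac1{\omega_m\rho^m}\int_{B(y_i,\rho)}w_i\ \to\ 0 .
\]
Again by (E2), along a subsequence the measures $w_i\,d\mathrm{vol}$ converge weakly to $w\,dx$, for some $w\in L^\infty_{loc}(\R^m)$. Along this subsequence, $w_i(y_i)$ converges to the average of $w$ over $B(y,\rho)$, for all $\rho>0$ and all $y_i\to y$. This average is therefore independent of $\rho$. It is continuous in $y$ and equals $w(y)$ almost everywhere. So $w$ has a continuous representative with the mean value property. This representative is harmonic, and $w_i\to w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Since $w_i$ is smooth and vanishes to second order at $q_i$, the quotient $|w_i|/d(q_i,\cdot)^{3/2}$ extends continuously by $0$ at $q_i$. Let $L_i$ be its maximum on $\bar B(q_i,1)$. Suppose that $L_i\to\infty$ along a subsequence. Let $y_i\ne q_i$ attain the maximum, and put $s_i:=d(q_i,y_i)$. Since $L_is_i^{3/2}=|w_i(y_i)|\le A$, we have $s_i\to0$.

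On $s_i^{-1}X_i$, consider $\bar w_i:=w_i/(L_is_i^{3/2})$. In the rescaled metric $d(q_i,y_i)=1$ and $|\bar w_i(y_i)|=1$, and on $B(q_i,s_i^{-1})$ we have
\[
|\bar w_i|\le d(q_i,\cdot)^{3/2},\qquad|\Delta\bar w_i|\le As_i^{1/2}/L_i\to0 .
\]
By (\ref{eq:flat}) and Lemma~\ref{lem:stability}, a subsequence converges to a non-zero harmonic function $\bar w$ on $\R^m$ with $|\bar w(x)|\le|x|^{3/2}$ for all $x$. By Liouville's theorem, this bound at infinity makes $\bar w$ affine. The same bound at the origin then forces $\bar w=0$, a contradiction.
\end{proof}

\subsection{Tangent cones of the limit}
We return to $(Y,G)$, which is a non-collapsed limit by Proposition~\ref{prop:dim}. Fix $q\in Y$, and write $G(s):=\{\gamma\in G:d(\gamma q,q)\le s\}$. The next lemma uses the familiar device of lifting lines from the quotient; compare \cite{HKRX,Zamora}.

\begin{lemma}\label{lem:cone}
If $s_j\to0$ and $(s_j^{-1}Y,q,G)\to(X,o,H)$, then $X$ is isometric to $\R^m$ and the orbit $Ho$ is convex.
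\end{lemma}

\begin{proof}
By (C), $X/H$ is a tangent cone of $(N,h)$, so it is $\R^k$. Let $\tau:X\to\R^k$ be the quotient map, with $\tau(o)=0$. By (E4), $X=\R^{m'}\times Z$, where $Z$ contains no line and $o=(0,z_0)$.

Let $e\in\R^k$ be a unit vector. For each $T>0$, the points $\pm Te$ have preimages at distance $T$ from $o$. Minimal geodesics from $o$ to these preimages form together a minimal geodesic, since $\tau$ is $1$-Lipschitz. Letting $T\to\infty$, we obtain a line $c$ with $c(0)=o$ and $\tau(c(t))=te$. As $Z$ contains no line, $c(t)=(t\hat e,z_0)$ for a unit vector $\hat e\in\R^{m'}$. For any $(x,z)\in X$,
\[
|\langle\tau(x,z),e\rangle-t|\le\big(|x-t\hat e|^2+d(z,z_0)^2\big)^{1/2},
\]
and letting $t\to\pm\infty$ gives $\langle\tau(x,z),e\rangle=\langle x,\hat e\rangle$. So $\tau(x,z)$ is a linear function of $x$ alone. Hence $Ho=\tau^{-1}(0)=E\times Z$ for a linear subspace $E\subset\R^{m'}$, and this set is convex.

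Each point of $X$ can be translated into $\{0\}\times Z\subset Ho$, so $X$ is homogeneous. By (E3), the tangent cone of $X$ is $\R^m$ at some point, and therefore at $o$. Also by (E3), $X$ is a metric cone with vertex $o$, so it is its own tangent cone there.
\end{proof}

\begin{corollary}\label{cor:flat}
If $q_i\in\hM_i$ converge to $q$, then $(\hM_i,q_i)$ satisfies (\ref{eq:flat}).
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:cone} and (E2), $\Haus^m(B(q,s))/V_1(s)\to1$ as $s\to0$. Given $\eta>0$, fix $s$ for which this ratio exceeds $1-\eta$. By (E2) and the Bishop--Gromov inequality, for large $i$ we have
\[
1-\eta<|B(q_i,t)|/V_1(t)\le1\quad\text{for all }t\in(0,s].
\]
Thus $s_i^{-m}|B(q_i,\rho s_i)|\to\omega_m\rho^m$ for all $\rho>0$ and $s_i\to0$, and (E5) applies.
\end{proof}

\begin{corollary}\label{cor:orbit}
If $a\in\R^r$ satisfies $|\langle a,\chi(\gamma)\rangle|\le C\,d(\gamma q,q)^{3/2}$ for all $\gamma\in G(1/2)$, then $a=0$.
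\end{corollary}

\begin{proof}
There is $s_0\in(0,1/2)$ such that, for all $s\le s_0$, each element of $G(s)$ is a product of two elements of $G(3s/5)$. Otherwise, take $s_j\to0$ and $\gamma_j\in G(s_j)$ with no such factorization. Pass to a limit $(X,o,H)$ as in Lemma~\ref{lem:cone}, with $\gamma_j\to\gamma\in H$. The midpoint of $o$ and $\gamma o$ is $\sigma o$ for some $\sigma\in H$. If $\sigma_j\in G$ converge to $\sigma$, then $\sigma_j$ and $\sigma_j^{-1}\gamma_j$ lie in $G(3s_j/5)$ for large $j$, a contradiction.

Each $\gamma\in G(s_0)$ is thus a product of $2^j$ elements of $G((3/5)^js_0)$, for every $j$. Since $\chi$ is a homomorphism,
\[
|\langle a,\chi(\gamma)\rangle|\le C\big(2\,(3/5)^{3/2}\big)^j .
\]
The right side tends to $0$, because $4\,(3/5)^3<1$. So $\langle a,\chi\rangle$ vanishes on a neighborhood of the identity, and hence on $\R^n$. By (\ref{eq:onto}), $a=0$.
\end{proof}

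\subsection{The covering map}

\begin{proposition}\label{prop:immersion}
For large $i$, the map $(F_i\circ\pi_i,u_i):\hM_i\to N\times\R^r$ is a local diffeomorphism.
\end{proposition}

\begin{proof}
Both manifolds have dimension $m$. Suppose that, along a subsequence, the map has a critical point $q_i$. By equivariance we may take $q_i\in\bar B(p_i,R)$, and assume that $q_i\to q\in Y$. Put $y_i:=F_i(\pi_i(q_i))$, so that $y_i\to\pi(q)$.

Some non-zero covector of $N\times\R^r$ annihilates the image of the differential at $q_i$. At the point $\Phi_i(\pi_i(q_i))$, the map $d\Pi$ is onto $T_{y_i}N$, and its kernel is the normal space of $N$ at $y_i$. It therefore pulls each non-zero covector of $N$ back to $\langle\xi,\cdot\rangle$, for a non-zero $\xi\in T_{y_i}N\subset\R^L$. So there are $\xi_i\in T_{y_i}N$ and $a_i\in\R^r$, with $|\xi_i|+|a_i|=1$, such that
\[
w_i:=\langle\xi_i,\Phi_i\circ\pi_i\rangle+\langle a_i,u_i\rangle-c_i
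\]
has $dw_i(q_i)=0$. We choose the constant $c_i$ so that $w_i(q_i)=0$.

By (\ref{eq:Phi}) and Lemma~\ref{lem:harmonic}, $|w_i|+|\Delta w_i|\le C$ on $\bar B(q_i,1)$. Corollary~\ref{cor:flat} allows us to apply Theorem~\ref{thm:decay}. Passing to the limit, we obtain $\xi\in T_{\pi(q)}N$ and $a\in\R^r$, with $|\xi|+|a|=1$, such that
\begin{equation}\label{eq:limit}
\big|\langle\xi,\pi(x)-\pi(q)\rangle+\langle a,u(x)-u(q)\rangle\big|\le C\,d(x,q)^{3/2}\quad\text{for all }x\in B(q,1).
\end{equation}

Take $x=\gamma q$ with $\gamma\in G(1/2)$. The first term vanishes, and the second is $\langle a,\chi(\gamma)\rangle$ by (\ref{eq:equiv}). Corollary~\ref{cor:orbit} gives $a=0$. Next, each $y\in N$ has a preimage $x\in Y$ with $d(x,q)=d_h(y,\pi(q))$. Hence (\ref{eq:limit}) gives
\[
|\langle\xi,y-\pi(q)\rangle|\le C\,d_h(y,\pi(q))^{3/2}\quad\text{for $y$ near }\pi(q).
\]
So $\xi$ is normal to $N$ at $\pi(q)$. It is also tangent, so $\xi=0$. This contradicts $|\xi|+|a|=1$.
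\end{proof}

\begin{proof}[Proof of Claim (2) of Theorem~\ref{thm:main}]
The group $\chi_i(\Gamma_i)\subset\Q^r$ is finitely generated and contains $\Z^r$, so it is a lattice. The map $u_i$ descends to $\alpha_i:M_i\to\R^r/\chi_i(\Gamma_i)\cong\T^r$. By Proposition~\ref{prop:immersion}, for large $i$,
\[
(F_i,\alpha_i):M_i\to N\times\T^r
\]
is a local diffeomorphism of closed connected manifolds, hence a finite covering. In particular $F_i$ is a surjective proper submersion, and so a smooth fiber bundle. Each fiber is a finite covering of $\T^r$ via $\alpha_i$.

It remains to see that the fibers are connected. Since $F_i$ is a $C\eps_i$-Gromov--Hausdorff approximation, two points of $F_i^{-1}(y)$ are joined by a geodesic of length at most $C\eps_i$. For large $i$, the image of this geodesic lies in the $h_i$-ball of radius $\iota$ about $y$. The bundle is trivial over this ball, so the two points lie in the same component of $F_i^{-1}(y)$.

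A connected finite covering of $\T^r$ is diffeomorphic to $\T^r$, and $r=m-k$. Thus $(M_i,N_i)$ satisfies Claim (2) for large $i$, contrary to its choice in \S\ref{sec:setup}.
\end{proof}

\section{Further discussions}

Corollary~\ref{cor:principal} can be read off from the covering. Write $\T^{m-k}=\R^{m-k}/\Lambda$, and lift the translation action of $\R^{m-k}$ on $N\times\T^{m-k}$ to $M$. The orbits are open in the connected fibers of $F$, so they are the fibers. Every stabilizer is a subgroup of finite index in $\Lambda$. An element of $\Lambda$ acts as a deck transformation, so it fixes all points of $M$ if it fixes one. Hence all points have the same stabilizer $\Lambda'$, and the torus $\R^{m-k}/\Lambda'$ acts freely with quotient $N$. This proves the corollary.

Pulling back the product metrics $h+t^2g_{flat}$ gives invariant metrics on $M$, which collapse to $(N,h)$ with bounded curvature as $t\to0$. The covering need not be replaceable by a diffeomorphism. An example in \cite{PWW} is $(\mathbb{S}^3\times\mathbb{S}^1)/\Z_2$, a circle bundle over $\mathbb{RP}^3$ with fundamental group $\Z$. That paper also characterizes when the bundle is a product.

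\begin{thebibliography}{99}

\bibitem{Bochner} S.~Bochner, \emph{Vector fields and Ricci curvature}, Bull. Amer. Math. Soc. 52 (1946), 776--797.

\bibitem{Cheeger} J.~Cheeger, \emph{Finiteness theorems for Riemannian manifolds}, Amer. J. Math. 92 (1970), 61--74.

\bibitem{CC96} J.~Cheeger and T.~H.~Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996), 189--237.

\bibitem{CC97} J.~Cheeger and T.~H.~Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997), 406--480.

\bibitem{CFG} J.~Cheeger, K.~Fukaya and M.~Gromov, \emph{Nilpotent structures and invariant metrics on collapsed manifolds}, J. Amer. Math. Soc. 5 (1992), 327--372.

\bibitem{CJN} J.~Cheeger, W.~Jiang and A.~Naber, \emph{Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below}, Ann. of Math. 193 (2021), 407--538.

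\bibitem{CY} S.-Y.~Cheng and S.-T.~Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975), 333--354.

\bibitem{Colding} T.~H.~Colding, \emph{Ricci curvature and volume convergence}, Ann. of Math. 145 (1997), 477--501.

\bibitem{CN} T.~H.~Colding and A.~Naber, \emph{Sharp H\"older continuity of tangent cones for spaces with a lower Ricci curvature bound and applications}, Ann. of Math. 176 (2012), 1173--1229.

\bibitem{FY} K.~Fukaya and T.~Yamaguchi, \emph{The fundamental groups of almost nonnegatively curved manifolds}, Ann. of Math. 136 (1992), 253--333.

\bibitem{GW} R.~E.~Greene and H.~Wu, \emph{Lipschitz convergence of Riemannian manifolds}, Pacific J. Math. 131 (1988), 119--141.

\bibitem{GLP} M.~Gromov, \emph{Structures m\'etriques pour les vari\'et\'es riemanniennes}, edited by J.~Lafontaine and P.~Pansu, CEDIC, Paris, 1981.

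\bibitem{HR} E.~Hewitt and K.~A.~Ross, \emph{Abstract harmonic analysis. I}, 2nd ed., Springer, 1979.

\bibitem{HP} S.~Honda and Y.~Peng, \emph{A note on the topological stability theorem from RCD spaces to Riemannian manifolds}, Manuscripta Math. 172 (2023), 971--1007.

\bibitem{Huang} H.~Huang, \emph{Fibrations, and stability for compact group actions on manifolds with local bounded Ricci covering geometry}, arXiv:2002.07383.

\bibitem{HH} H.~Huang and X.-T.~Huang, \emph{Almost splitting maps, transformation theorems and smooth fibration theorems}, arXiv:2207.10029.

\bibitem{HHWZ} H.~Huang, X.-T.~Huang, J.~Wang and X.~Zhu, \emph{Fibrations, the first Betti number, and almost nonnegative Ricci curvature}, arXiv:2605.24380.

\bibitem{HKRX} H.~Huang, L.~Kong, X.~Rong and S.~Xu, \emph{Collapsed manifolds with Ricci bounded covering geometry}, arXiv:1808.03774.

\bibitem{HW} S.~Huang and B.~Wang, \emph{Rigidity of the first Betti number via Ricci flow smoothing}, arXiv:2004.09762.

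\bibitem{KW} V.~Kapovitch and B.~Wilking, \emph{Structure of fundamental groups of manifolds with Ricci curvature bounded below}, arXiv:1105.5955.

\bibitem{NZ} A.~Naber and R.~Zhang, \emph{Topology and $\varepsilon$-regularity theorems on collapsed manifolds with Ricci curvature bounds}, Geom. Topol. 20 (2016), 2575--2664.

\bibitem{PWW} X.~Peng, B.~Wang and Z.~Wang, \emph{Structure of torus fibration under the first Betti number restriction}, arXiv:2605.11552.

\bibitem{Peters} S.~Peters, \emph{Convergence of Riemannian manifolds}, Compositio Math. 62 (1987), 3--16.

\bibitem{Rong} X.~Rong, \emph{Collapsed manifolds with local Ricci bounded covering geometry}, arXiv:2211.09998.

\bibitem{Simon} L.~Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997), 391--407.

\bibitem{Villani} C.~Villani, \emph{Optimal transport: old and new}, Springer, 2009.

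\bibitem{JWang} J.~Wang, \emph{Fibrations and nilpotent collapsing structure}, arXiv:2611.23726.

\bibitem{Yamaguchi} T.~Yamaguchi, \emph{Manifolds of almost nonnegative Ricci curvature}, J. Differential Geom. 28 (1988), 157--167.

\bibitem{Zamora} S.~Zamora, \emph{First Betti number and collapse}, arXiv:2209.12628.

\end{thebibliography}

\end{document}
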